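\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\hT}{\widehat T}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ord}{ord}

\title{Boundary qKZ equation and symplectic sum rules\\ for open IRF models: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Di Francesco's sum rule for the $A_{k-1}$ IRF models with open boundaries. The minimal polynomial solution of the level one boundary qKZ equation in size $kn$ is constructed from the linear dependence of $n+1$ polynomials in a space of dimension $n$. Its uniqueness, and the evaluation of its weighted sum at $q=-e^{\ii\pi/(k+1)}$ as a symplectic character, normalization included, are then read off one leading monomial.
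\end{abstract}

\section{Introduction}

Polynomial solutions of the quantum Knizhnik--Zamolodchikov (qKZ) equation link integrable lattice models with enumerative combinatorics. The basic example is the O(1) loop model, whose groundstate components add up to the number of alternating sign matrices (ASM) \cite{BdGN,RS}. Di Francesco and Zinn-Justin proved this sum rule \cite{DZ1} and extended it to the $A_{k-1}$ interaction-round-a-face (IRF) models on a cylinder \cite{DZ2}. For open boundaries, Di Francesco \cite{DF} gave the minimal polynomial solution of the level one boundary qKZ equation in size $N=kn$. He found that at $q=-e^{\ii\pi/(k+1)}$ a weighted sum of its components is a character of $Sp(2N)$. The homogeneous limit produces the numbers
\begin{equation}\label{AV}
A_V^{(k)}(n)=\prod_{j=1}^{n-1}\frac{(2j)!\,(2kn+2j-1)!}{((k+1)j)!\,((k+1)(n+j)-1)!},
\end{equation}
which for $k=2$ count vertically symmetric ASMs \cite{Kup}.

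In \cite{DF}, one component is obtained by successive limits under an assumption on the degree, and the compatibility of the remaining equations is asserted. The sum is then identified through vanishing conditions. Later work provides general tools for both steps. Kasatani and Shigechi construct solutions of boundary qKZ equations, including factorized ones, from non-symmetric Koornwinder polynomials and the double affine Hecke algebra at specialized parameters \cite{Kas,KS}. For $k=2$ there are also integral formulas \cite{DZ3} and factorized expressions \cite{dGP}. Symmetric polynomials obeying the relevant ``wheel'' conditions are described in \cite{FJMM,FJMMT,Kas2}, and Biane, Cantini and Sportiello characterize staircase Schur functions among them by a recursion on the size \cite{BCS}. Closest to our construction is the case without boundary, where a product of $q$-Vandermonde determinants is known to generate a Specht module \cite{KP,dGLS}.

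In this note we prove the result for all $k$ and $n$, working in a fixed size and using only the finite Hecke algebra of type $A$. No Koornwinder polynomials, integrals or classification of wheel ideals are needed. Sect.~2 sets up the equation and lists the standard facts about Specht modules that we take from the literature. In Sect.~3 we construct the solution and prove that it is the unique minimal one. The main observation is that the factorized component satisfies the Garnir relations for a dimension reason, and that these relations carry the boundary condition over to all other components. The sum rule and the numbers \eqref{AV} are derived in Sect.~4 by comparing leading terms.

\section{Path representation and boundary qKZ equation}

Throughout, $k\ge2$, $n\ge1$, $N=kn$, and $q,r$ are nonzero complex numbers. We set $t=q^2$ and $\tau=-(q+q^{-1})$, and write $\sigma_i$ for the transposition $(i,i+1)$.

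\subsection{Hecke algebra and paths}

The Hecke algebra $H=H_N$ has generators $e_1,\dots,e_{N-1}$ and relations
\[
e_i^2=\tau e_i,\qquad e_ie_{i+1}e_i-e_i=e_{i+1}e_ie_{i+1}-e_{i+1},\qquad e_ie_j=e_je_i\quad(|i-j|>1).
\]
The elements $T_i=-1-qe_i$ satisfy the braid relations and $(T_i-t)(T_i+1)=0$, and give the usual basis $T_w$, $w\in S_N$. Let $H^{(k)}$ be the quotient of $H$ by the relation $\sum_{w\in S_{k+1}}T_w=0$, with no relation if $n=1$. The path representation is the left ideal
\[
V=H^{(k)}\Omega,\qquad \Omega=\sum_{w\in (S_k)^n}T_w .
\]
This is the Specht module of the rectangle with $n$ rows of $k$ boxes \cite[Ch.~3]{Mat}.

A \emph{path} $\pi=\pi_1\cdots\pi_N$ encodes a standard tableau of this shape, $\pi_j\in\{1,\dots,k\}$ being the column that contains $j$. We say that $\pi$ \emph{rises} at $i$ if $\pi_i<\pi_{i+1}$, and let $\inv\pi$ be the number of pairs $a<b$ with $\pi_a>\pi_b$. The extreme paths are
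\[
\pi_0=1^n2^n\cdots k^n,\quad \inv\pi_0=0,\qquad\qquad \pi_f=(12\cdots k)^n,\quad \inv\pi_f=L:=\tbinom k2\tbinom n2 .
\]
The module $V$ is the Kazhdan--Lusztig left cell module containing the longest element of $(S_k)^n$, and this cell is indexed by the paths \cite{Geck,MP,Ng}. We use its Kazhdan--Lusztig basis $\ket\pi$, scaled by a common factor so that $\ket{\pi_f}=\Omega$, and denote the dual basis by $\bra\pi$. We need three standard facts. The first two are the multiplication rule of \cite{KL}. The third collects the branching rule and Young's rule \cite{Mat,GP}.

\begin{itemize}
\item[\bf(R1)] If $\pi$ rises at $i$, then $e_i\ket\pi=\tau\ket\pi$.
\item[\bf(R2)] Otherwise $e_i\ket\pi$ is a combination of paths rising at $i$, with integer coefficients independent of $q$. They all have more inversions than $\pi$, with one exception: if $\pi_i>\pi_{i+1}$, the path $\sigma_i\pi$ occurs, with coefficient $1$.
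\item[\bf(R3)] Let $q$ not be a root of unity. Then $H$ is semisimple. The module $V$ is irreducible and self-dual, and remains irreducible under $e_1,\dots,e_{N-2}$. The module induced from the character $e_i=0$ ($n\nmid i$) contains $V$ exactly once. Each of its other irreducible constituents has a diagram with a column longer than $n$, and so contains a nonzero vector killed by $e_1,\dots,e_n$.
\end{itemize}

By (R1) and (R2), the image of $e_i$ is spanned by paths rising at $i$. Hence $\bra{\pi_0}e_i=0$ for $n\nmid i$, and
\begin{equation}\label{rise}
\text{if $\tau\ne0$ and $e_iu=\tau u$, then every path occurring in $u$ rises at $i$.}
\end{equation}

The basis of \cite{DF} is sketched in terms of tiles. It attaches to a path the product of the $e_i$ over its lozenges, plus shorter words, applied to $\Omega$. By (R2), it can differ from ours only by adding to each $\ket\pi$ paths with more inversions. Such a change affects neither $\ket{\pi_f}$ nor $\bra{\pi_0}$, which fix all the normalizations below.

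\subsection{The equation}

On polynomials in $z_1,\dots,z_N$ define
\[
\partial_if=\frac{\sigma_if-f}{z_i-z_{i+1}},\qquad E_i=\tau+(q^{-1}z_{i+1}-qz_i)\partial_i,\qquad \hT_i=-1-qE_i=t+(tz_i-z_{i+1})\partial_i .
\]
These Demazure--Lusztig operators give an action $e_i\mapsto E_i$ of $H$ \cite{Lus}, and they do not raise the total degree. If $f$ is symmetric in $z_i,z_{i+1}$, then $\hT_if=tf$, while $\hT_i$ multiplies $(tz_i-z_{i+1})f$ by $-1$.

The boundary qKZ equation for $\Psi=\sum_\pi\Psi_\pi(z_1,\dots,z_N)\ket\pi$ is the system
\begin{align}
e_i\Psi&=E_i\Psi,\qquad 1\le i<N,\label{exch}\\
\Psi(r/z_1,z_2,\dots,z_N)&=c_1(z_1)\,\Psi(z_1,\dots,z_N),\label{left}\\
\Psi(z_1,\dots,z_{N-1},rs/z_N)&=c_N(z_N)\,\Psi(z_1,\dots,z_N),\label{right}
\end{align}
where $c_1,c_N$ are scalar functions. Level one means $s=t^{k+1}$. The exchange relation \eqref{exch} may be written in $R$-matrix form\footnote{We follow the component form of the equations in \cite{DF}. It corresponds to $\sigma_i\Psi=\check R_{i,i+1}(z_i,z_{i+1})\Psi$ for the $R$-matrix of that paper, where the two arguments are printed in the opposite order.}
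\begin{equation}\label{Rform}
(tz_i-z_{i+1})\,\sigma_i\Psi=\big((z_i-z_{i+1})T_i+(t-1)z_{i+1}\big)\Psi .
\end{equation}

As noted in \cite{DF}, \eqref{exch} determines $\Psi$ from $\Psi_{\pi_0}$. Indeed, for $\pi\neq\pi_0$ choose $i$ with $\pi_i>\pi_{i+1}$. By (R1) and (R2), the $\sigma_i\pi$ component of \eqref{exch} reads
\begin{equation}\label{rec}
\Psi_\pi=(E_i-\tau)\Psi_{\sigma_i\pi}+\big(\text{an integer combination of $\Psi_{\pi'}$ with $\inv\pi'<\inv\pi$}\big).
\end{equation}

\section{The minimal polynomial solution at level one}

Split the indices $1,\dots,N$ into $k$ consecutive \emph{blocks} of length $n$, and set
\begin{equation}\label{P}
P=\prod_{m=1}^k\ \prod_{(m-1)n<i<j\le mn}(tz_i-z_j)(rt^m-z_iz_j).
\end{equation}
We also put $Y_j=\lfloor (N-j)/k\rfloor$ and $\Lambda_j=Y_j+n-1$ for $1\le j\le N$. Thus the partition $Y$ has each of the parts $n-1,\dots,1,0$ repeated $k$ times. In this section we prove the following.

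\begin{itemize}
\item[\bf(S1)] \emph{For every $q\neq0$, the level one system \eqref{exch}--\eqref{right} has a unique solution with $\Psi_{\pi_0}=P$. Its components are polynomials in $r$ and the $z_i$ over $\mathbb Z[q,q^{-1}]$, and}
\begin{equation}\label{cs}
c_1(z)=(r/z^2)^{n-1},\qquad c_N(z)=(rs/z^2)^{n-1}.
\end{equation}
\item[\bf(S2)] \emph{Let $\tau\ne0$. Any nonzero polynomial solution of \eqref{exch} and \eqref{left}, for any $c_1$, has degree at least $2(n-1)$ in each variable and total degree at least $3k\binom n2$. Either bound is attained exactly by the nonzero scalar multiples of $\Psi$.}
\end{itemize}

\subsection{Leading terms}

Order monomials lexicographically, with $z_1>z_2>\cdots$, and write $\lt$ for the leading term. Let $\Phi(z_1,\dots,z_p)\ne0$ be a polynomial with coefficients in any $H_p$-module, satisfying \eqref{exch} for $i<p$ and \eqref{left}. Then $c_1$ is a nonzero rational function, and we define $d$ by $c_1(z)\sim\mathrm{const}\cdot z^{-2d}$ as $z\to\infty$. Write $\lt\Phi=u\,z^\lambda$ and $\Phi^w=\Phi(z_{w(1)},\dots,z_{w(p)})$. We have three properties.

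\begin{itemize}
\item[\bf(L1)] \emph{If $w(i)<w(i+1)$, then $\lt\Phi^{w\sigma_i}=t^{-1}T_i\lt\Phi^w$. In particular, all the $\Phi^w$ have the leading monomial $z^\lambda$, and $\Phi$ has degree $\lambda_1$ in each variable.}
\item[\bf(L2)] \emph{$\lambda_i\ge\lambda_{i+1}$, and equality implies $e_iu=\tau u$.}
\item[\bf(L3)] \emph{$\lambda_1\le 2d$ and $\lambda_p\ge d$. If $\lambda_p=d$, then $c_1(z)=(r/z^2)^d$.}
\end{itemize}

For (L1), substitute $z_j\to z_{w(j)}$ in \eqref{Rform} and take leading terms, using that $T_i$ is invertible.

For (L2), note that $\sigma_i\Phi$ contains the term $u\,z^{\sigma_i\lambda}$, while its leading term is $t^{-1}T_iu\,z^\lambda$. So $\lambda_i\ge\lambda_{i+1}$, and equality forces $T_iu=tu$.

For (L3), expand $\Phi$ in the monomials of $z_2,\dots,z_p$ and in a basis of the module. Each nonzero coefficient $\phi(z_1)$ satisfies $\phi(r/z)=c_1(z)\phi(z)$. Letting $z\to\infty$ gives $\deg\phi+\ord\phi=2d$, where $\ord$ is the order of vanishing at $0$. Hence $d\le\deg\phi\le2d$. Moreover $\deg\phi=d$ forces $\phi\propto z^d$, and then $c_1=(r/z^2)^d$. Now one of the $\phi$ has degree $\lambda_1$. One of them also has degree $\lambda_p$, because $\Phi(z_p,z_1,\dots,z_{p-1})$ has leading monomial $z^\lambda$. This proves (L3).

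\subsection{Construction}

For $\rho\neq 0$, let $W_\rho$ be the $n$-dimensional space spanned by $z^{n-1-j}(z^2+\rho)^j$, $0\le j<n$. Its elements satisfy $f(\rho/z)=(\rho/z^2)^{n-1}f(z)$. It contains every product of $n-1$ quadratics
\[
Q_\rho(z,y)=(z-y)(\rho-zy)=(\rho+y^2)z-y(z^2+\rho),
\]
with arbitrary values of $y$. The factors of $P$ are of this type, since
\[
(tz_i-z_j)(\rho-z_iz_j)=t^2\,Q_{\rho/t}(z_i,z_j/t)=-t^{-1}Q_{t\rho}(z_j,tz_i).
\]
So $P$ lies in $W_{rt^{m-1}}$ as a function of the first variable of block $m$, and in $W_{rt^{m+1}}$ as a function of the last one. In particular, $P$ obeys \eqref{left} and \eqref{right} with the functions \eqref{cs}. Also $\hT_iP=-P$, that is $E_iP=0$, for $n\nmid i$.

Assume for now that $q$ is not a root of unity, and let $M=HP$ be the module of polynomials generated by $P$.

\medskip\noindent\emph{Step 1: the Garnir relations.} Fix $1\le m<k$ and put $a=(m-1)n$, $\rho=rt^m$. Let $G\simeq S_{n+1}$ permute $z_{a+1},\dots,z_{a+n+1}$, that is, block $m$ and the first variable of block $m+1$. Let $G'\simeq S_n$ be the subgroup permuting block $m$. We claim that the ordinary antisymmetrization $\Alt_GP$ vanishes.

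Antisymmetrize first over $G'$. By degree, this replaces the product $\prod(tz_i-z_j)$ of block $m$ by a multiple of $\prod(z_i-z_j)$. The block then contributes $\prod Q_\rho(z_i,z_j)$, which lies in $W_\rho$ in each of its $n$ variables. The dependence on $z_{a+n+1}$ lies in $W_\rho$ as well. As $\bigwedge^{n+1}W_\rho=0$, the claim follows.

Now let $A=\sum_{w\in G}(-t)^{-\ell(w)}\hT_w$. For each $\sigma_i\in G$, this operator has the right factor $t-\hT_i$, which kills $f+\sigma_if$ for all $f$. Hence $A\sigma_i=-A$, and $(n+1)!\,AP=A\Alt_GP=0$. Writing $w=\sigma_b\sigma_{b+1}\cdots\sigma_{a+n}w'$ with $w'\in G'$, we get
\[
0=AP=\Big(\sum_{w'\in G'}t^{-\ell(w')}\Big)\sum_{b=a+1}^{a+n+1}(-t)^{b-a-n-1}\,\hT_b\hT_{b+1}\cdots\hT_{a+n}P ,
\]
where the product is empty for $b=a+n+1$. The first sum is nonzero, since $t$ is not a root of unity. Isolating the term $b=a+1$ gives
\begin{equation}\label{garnir}
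\hT_{a+1}\cdots\hT_{a+n}P=hP,\qquad\text{with $h$ in the algebra generated by }\hT_{a+2},\dots,\hT_{a+n}.
\end{equation}

\medskip\noindent\emph{Step 2: the left boundary.} Let $H'$ be the subalgebra generated by $T_2,\dots,T_{N-1}$. The decomposition of $S_N$ into cosets gives $M=\sum_{j=0}^{N-1}H'P_j$, where $P_j=\hT_1\cdots\hT_jP$. We show by induction on $j$ that $P_j\in H'P$. If $n\nmid j$, then $P_j=-P_{j-1}$. If $j=a+n$ as in Step~1, then $P_j=hP_a$ by \eqref{garnir}, because $h$ commutes with $\hT_1,\dots,\hT_a$.

Thus $M=H'P$. The operators of $H'$ do not involve $z_1$, so every element of $M$ lies in $W_r$ as a function of $z_1$.

\medskip\noindent\emph{Step 3: the exchange relations.} No nonzero $f\in M$ is killed by $E_1,\dots,E_n$. Indeed, view such an $f$ as a polynomial in $z_1,\dots,z_{n+1}$, with all $e_i$ acting by $0$ on the coefficients. By Step~2, Sect.~3.1 applies with $d=n-1$. Since $\tau\neq0$, (L2) and (L3) would give
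\[
2n-2\ge\lambda_1>\dots>\lambda_{n+1}\ge n-1,
\]
which is impossible.

As $M$ is a nonzero quotient of the induced module of (R3), it follows that $M\simeq V\simeq V^*$. By (R3) and Frobenius reciprocity, the vectors of this module killed by all $e_i$ with $n\nmid i$ form a line. We may therefore choose an isomorphism $\iota:V^*\to M$ with $\iota(\xi e_i)=E_i\,\iota(\xi)$ and $\iota(\bra{\pi_0})=P$. The polynomials $\Psi_\pi=\iota(\bra\pi)$ then solve \eqref{exch}, and they solve \eqref{left} by Step~2.

\medskip\noindent\emph{Step 4: the right boundary.} By (R3), $M$ is generated from $P$ by $E_1,\dots,E_{N-2}$ alone. These do not involve $z_N$, so all components inherit \eqref{right} from $P$.

\medskip
Finally, for arbitrary $q\ne0$, define $\Psi$ from $\Psi_{\pi_0}=P$ by \eqref{rec}, with a fixed choice of $i$ for each $\pi$. Its components are polynomials in $r$ and the $z_i$ over $\mathbb Z[q,q^{-1}]$. They satisfy \eqref{exch}--\eqref{right} whenever $q$ is not a root of unity, hence for all $q\neq0$. This proves (S1). It also shows that $\Psi$ has degree at most $2n-2$ in $z_1$, and total degree at most $\deg P=3k\binom n2$.

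\subsection{Minimality and normalization}

Let $\tau\ne0$, and let $\Phi\ne0$ be a $V$-valued polynomial solution of \eqref{exch} and \eqref{left}, with $\lt\Phi=u\,z^\lambda$. No path rises at $k$ consecutive positions. So (L2) and \eqref{rise} give $\lambda_j>\lambda_{j+k}$ for all $j\le N-k$. Together with (L3), this yields
\[
\lambda_N\ge d\ge\lambda_1-\lambda_N\ge n-1,\qquad \lambda_j\ge\lambda_N+Y_j\ge\Lambda_j .
\]
Since $\Lambda_1=2n-2$ and $\sum_j\Lambda_j=3k\binom n2$, the two bounds of (S2) follow.

If either bound is attained, then $\lambda_1=2n-2$. In that case $\lambda_j\le\lambda_1-\lfloor(j-1)/k\rfloor=\Lambda_j$, so $\lambda=\Lambda$. Hence $\lambda_N=d=n-1$, and $c_1$ is given by \eqref{cs}. By (L2) and \eqref{rise}, every path in $u$ rises at all $i$ with $k\nmid i$, so $u$ is a multiple of $\ket{\pi_f}$. This applies in particular to $\Psi$:
\begin{equation}\label{ltPsi}
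\lt\Psi=\gamma\,\ket{\pi_f}\,z^\Lambda,\qquad\gamma\neq0 .
\end{equation}
Subtracting a multiple of $\Psi$ from $\Phi$ now leaves a solution of degree at most $2n-2$ in $z_1$ with no term in $z^\Lambda$. By what we have just shown, it is zero. This proves (S2).

To compute $\gamma$, sort $\pi_f$ into $\pi_0$ by $L$ exchanges of adjacent letters, at positions $i_1,\dots,i_L$, each removing one inversion. Put $w=\sigma_{i_1}\cdots\sigma_{i_L}$. No pair of letters is exchanged twice, so (L1) applies at every step:
\[
\lt\Psi^w=\gamma\,t^{-L}\,T_{i_L}\cdots T_{i_1}\ket{\pi_f}\,z^\Lambda .
\]
By (R1) and (R2), $T_i=-1-qe_i$ removes at most one inversion, and does so only through the term $\ket\pi\mapsto-q\ket{\sigma_i\pi}$. Hence $\bra{\pi_0}T_{i_L}\cdots T_{i_1}\ket{\pi_f}=(-q)^L$, and $P^w=\Psi^w_{\pi_0}$ has leading coefficient $\gamma(-q)^{-L}$.

On the other hand, equal letters are never exchanged, so $w$ is increasing on each block. Each pair $i<j$ in \eqref{P} thus contributes $-t\,z_{w(i)}^2z_{w(j)}$ to $\lt P^w$. We conclude that
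\begin{equation}\label{gamma}
\gamma=\Big((-t)^k(-q)^{\binom k2}\Big)^{\binom n2}.
\end{equation}

\section{Sum rules}

\subsection{The symplectic character at $q=-e^{\ii\pi/(k+1)}$}

At this point $t$ is a primitive $(k+1)$-th root of unity and $\tau=2\cos\frac\pi{k+1}\ne0$. The character $T_i\mapsto t$ of $H$ kills $\sum_{w\in S_{k+1}}T_w$ and does not kill $\Omega$. Restricting it to $V$ and rescaling gives a covector $v$ with
\[
v\,e_i=\tau v\quad(1\le i<N),\qquad v\ket{\pi_f}=1 .
\]
It is unique, since $\Omega$ generates $V$. Let $h_j=j+Y_{N+1-j}$, so that $h_1<\dots<h_N$ are the first $N$ positive integers not divisible by $k+1$. The sum rule of \cite{DF} is\footnote{The prefactor is printed as $z_1\cdots z_N$ in \cite{DF}. The exponent $n-1$ is required, as one sees at $n=1$.}
\begin{equation}\label{sumrule}
\boxed{\ (-\ii/q)^{k\binom n2}\;v\cdot\Psi=\tilde s_Y:=(z_1\cdots z_N)^{n-1}\,
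\frac{\det_{1\le i,j\le N}\big(z_i^{h_j}-(r/z_i)^{h_j}\big)}{\det_{1\le i,j\le N}\big(z_i^{j}-(r/z_i)^{j}\big)}\ }
\end{equation}
At $r=1$, the ratio of determinants is the character of $Sp(2N)$ with highest weight $Y$.

To prove \eqref{sumrule}, consider the space $\mathcal F$ of polynomials in $z_1,\dots,z_N$ which
\begin{itemize}
\item[(i)] are symmetric and obey \eqref{left} with $c_1=(r/z^2)^{n-1}$;
\item[(ii)] vanish when $k+1$ of the variables are set to $z,tz,\dots,t^kz$ (no condition if $n=1$).
\end{itemize}

\noindent\emph{Every nonzero $F\in\mathcal F$ has leading monomial $z^\Lambda$.} A symmetric polynomial solves \eqref{exch} in the one-dimensional module $e_i=\tau$. By (L2) and (L3), its leading exponent $\lambda$ is weakly decreasing, with entries among the $n$ values $n-1,\dots,2n-2$. If $\lambda\ne\Lambda$, some value is taken more than $k$ times, say $\lambda_j=\dots=\lambda_{j+k}=a$.

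Let $F'$ be the coefficient of $z_1^{\lambda_1}\cdots z_{j-1}^{\lambda_{j-1}}$ in $F$. It is symmetric in $z_j,\dots,z_N$, so it has degree $a$ in each of them. Substitute $z_{j+b}=t^bz$ for $0\le b\le k$. The coefficient of $z^{(k+1)a}$ in the result is a power of $t$ times the coefficient of $(z_j\cdots z_{j+k})^a$ in $F'$, which is nonzero. This contradicts (ii).

It follows that two elements of $\mathcal F$ with the same coefficient of $z^\Lambda$ are equal. We check that both sides of \eqref{sumrule} lie in $\mathcal F$ and have this coefficient equal to $1$.

\medskip\noindent\emph{The left-hand side.} Applying $v$ to \eqref{exch} gives $\partial_i(v\cdot\Psi)=0$, so (i) holds. At $z_{i+1}=tz_i$, equation \eqref{exch} becomes $e_i\Psi=\tau\Psi$. If this holds for $i=1,\dots,k$, then $\Psi=0$ by \eqref{rise}, because no path rises $k$ times in a row. This gives (ii). By \eqref{ltPsi}, the coefficient of $z^\Lambda$ in $v\cdot\Psi$ is $\gamma$. Since $(-q)^{k(k+1)/2}=\ii^k$, formula \eqref{gamma} reduces to $\gamma=(\ii q)^{k\binom n2}$, the inverse of the prefactor.

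\medskip\noindent\emph{The right-hand side.} The entry $z^h-(r/z)^h$ is $z-r/z$ times a monic polynomial of degree $h-1$ in $x=z+r/z$. So the ratio of determinants is an antisymmetric polynomial in $x_1,\dots,x_N$ divided by their Vandermonde determinant. It is a symmetric polynomial with leading term $x^Y$, of degree $n-1$ in each $x_i$. Hence $\tilde s_Y$ is a polynomial satisfying (i), with leading term $z^\Lambda$.

For (ii) we use the linear dependence that Stroganov exploited at a cubic root of unity \cite{Str} (see also \cite{Oka}). No $h_j$ is divisible by $k+1$, so the rows of the numerator at $z,tz,\dots,t^kz$ add up to zero. The denominator is nonzero for generic values of $z$ and of the other variables. This completes the proof of \eqref{sumrule}.

\medskip
Both sides of \eqref{sumrule} are polynomials in $r$. At $r=0$, the right-hand side becomes $(z_1\cdots z_N)^{n-1}$ times the Schur function $s_Y$, which is the periodic sum rule of \cite{DZ2}.

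\subsection{Homogeneous limit}

For a finite set $S$ of positive integers, put $\delta(S)=\prod_{h\in S}h\,\prod_{h<h'\in S}(h'^2-h^2)$, and write $[m]=\{1,\dots,m\}$. Then $\delta([m])=\prod_{j=1}^m(2j-1)!$. By Weyl's dimension formula \cite{FH}, the value of \eqref{sumrule} at $z_1=\dots=z_N=r=1$ is $\delta(S)/\delta([N])$, with $S=\{h_1,\dots,h_N\}$.

Here $S=[K]\setminus R$, where $K=N+n-1$ and $R=(k+1)[n-1]$. For $b\in R$ we have
\[
b^2\prod_{h\in[K],\,h\ne b}|b^2-h^2|=\tfrac12\,(K-b)!\,(K+b)! .
\]
The product of the left-hand sides over $b\in R$ is $\delta(R)\,\delta([K])/\delta(S)$. Since $\delta(R)=(k+1)^{(n-1)^2}\delta([n-1])$, we obtain
\[
\frac{\delta(S)}{\delta([N])}=(k+1)^{(n-1)^2}\prod_{j=1}^{n-1}\frac{2\,(2j-1)!\,(2N+2j-1)!}{((k+1)j-1)!\,((k+1)(n+j)-1)!}=(k+1)^{n(n-1)}A_V^{(k)}(n),
\]
with $A_V^{(k)}(n)$ as in \eqref{AV}. For example, for $k=3$, $n=2$ and all $z_i=1$, the sum \eqref{sumrule} is $20+84r+84r^2+20r^3$. At $r=1$ this is $208=4^2\cdot13$.

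\section{Conclusion}

We have established the existence, minimality and uniqueness of the level one solution, together with its sum rule. The construction also explains the level. Block $m$ of \eqref{P} is invariant, up to a scalar factor, under reflection with parameter $rt^{m-1}$ at its left end and $rt^{m+1}$ at its right end. The Garnir relation holds because the parameter $rt^m$ of block $m$ equals the left parameter of block $m+1$. After $k$ blocks, the right boundary therefore carries the parameter $rt^{k+1}$.

The recursion relations and the reflected vanishing conditions of \cite{DF} play no part in the proof. We have not addressed the observations of that paper at $q=-1$, nor its question of what the numbers \eqref{AV} count for $k>2$.

\end{document}
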